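\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bJ}{{\mathbf{J}}}
\newcommand{\bS}{{\mathbf{S}}}
\newcommand{\bX}{{\mathbf{X}}}
\newcommand{\bY}{{\mathbf{Y}}}
\newcommand{\bj}{{\mathbf{j}}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\bfA}{{\mathbb A}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\setmin}{\smallsetminus}
\newcommand{\Mustata}{Musta{\c{t}}{\u{a}}}

\begin{document}
\title{A direct proof of the log jet criterion for canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K.~Karu and A.~Staal showed that canonical singularities of a normal, local complete intersection log variety are detected by the irreducibility of its log jet schemes. We derive this from resolution of singularities by a dimension count and two Jacobian determinants. The proof needs no motivic integration, inversion of adjunction or multiplier ideals, and it does not assume M.~\Mustata's theorem on ordinary jet schemes.
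\end{abstract}

\maketitle

\section{Introduction}

By a theorem of M.~\Mustata\ \cite{Mustata1}, the normal local complete intersections whose jet schemes are all irreducible are exactly those with canonical singularities. K.~Karu and A.~Staal \cite{KS} extended this to log varieties. The purpose of this note is to give a short, direct proof of their theorem.

Log schemes $\bX=(X,\cM_X)$ are understood in the sense of K.~Kato \cite{Kato}. Let $\bj_m$ be $\Spec k[t]/(t^{m+1})$ with the trivial log structure. S.~Dutter \cite{Dutter} showed that the log morphisms $\bS\times\bj_m\to\bX$ are the $\bS$-valued points of a log scheme $\bJ_m(\bX)$. We write $J_m(\bX)$ for its underlying scheme. The other terms in the theorem are recalled in Section~\ref{sec-log}.

\begin{theorem}[Karu--Staal]\label{thm-main}
For a normal, local complete intersection log variety $\bX$, the following are equivalent:
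\begin{enumerate}
\item $\bX$ has canonical singularities;
\item $J_m(\bX)$ is irreducible for every $m>0$.
\end{enumerate}
\end{theorem}

Locally $X$ is a complete intersection in a toric variety $Y$. The proof in \cite{KS} resolves $Y$ and compares log jets with ordinary jets of the strata of $X$. It then appeals to four substantial results: \Mustata's theorem itself, his formula for the log canonical threshold \cite{Mustata2}, inversion of adjunction \cite{Kawakita}, and the summation formula for multiplier ideals \cite{JowMiller}. We use none of these, and we do not resolve $Y$. Beyond textbook algebraic geometry, our only tool is resolution of singularities. In particular, the case of the trivial log structure is proved along with the rest.

The idea is as follows. A log jet at a point $y\in X$ is a jet $u$ of the torus such that $u\cdot y$ lies in $X$. This condition still makes sense when $y$ is replaced by an arc through $y$. The replacement cannot increase the dimension of the set of solutions $u$, and it changes nothing if the arc is constant to high order. So we may trade singular points and boundary points for arcs whose generic point is neither. Along such arcs the dimension is bounded, from above and from below, by the order of a Jacobian determinant. That order is read off from the residue form on $X$, which also computes the discrepancies.

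Several ingredients come from earlier work. Lemmas~\ref{lem-can} and~\ref{lem-eq} unwind the definitions; they are in \cite{KS}, and we reprove them. The dimension test for irreducibility and the use of the rescaling $t\mapsto st$ go back to \cite{Mustata1,Mustata2}. The action of torus arcs on the arcs of a toric variety was studied by S.~Ishii \cite{Ishii}, and equations twisted by powers of $t$ are used for quotient singularities in \cite{NS}. Following a family of jets to higher order along a fixed arc, while counting equations, is a device from \cite{EMY,EM}. The valuation attached to an irreducible family of jets, and its relation to the codimension of the family, are due to L.~Ein, R.~Lazarsfeld and \Mustata\ \cite{ELM}. Our two determinant estimates are infinitesimal substitutes for the change of variables formula \cite{DL}, in the spirit of T.~de~Fernex and R.~Docampo \cite{dFD1,dFD2}. For other treatments of \Mustata's theorem see \cite{ELM,EM} and \cite[Corollary~5.3.4]{Zhang}, and for later work on log jets and arcs see \cite{Fleming,Herr}.

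\section{Log varieties}\label{sec-log}

The ground field $k$ is algebraically closed of characteristic zero. Varieties are integral, and log structures on them are fine and saturated, with charts in the Zariski topology. The definitions in this section are those of \cite{KS}.

A \emph{divisor over $X$} is a prime divisor $E$ on a normal variety $X'$ with a proper birational morphism $\pi:X'\to X$. Two of them are identified if they define the same valuation. We use Hironaka's theorem \cite{Hironaka} in the following form: given a closed subset $B\subsetneq X$, there is a proper birational $\pi:X'\to X$ with $X'$ non-singular and $\pi^{-1}(B)$ the support of a simple normal crossing divisor, and any given divisor over $X$ can be made to appear on $X'$.

\subsection{Local complete intersections}

Let $X_i\subset X$ be the locus where $(\cM_X/\cO_X^*)^{gp}$ has rank $i$. All log varieties are required to satisfy $\codim X_i=i$ whenever $X_i$ is non-empty. Thus the log structure is trivial exactly on the dense open set $X_0$.

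\begin{definition}
A log variety is a \emph{local complete intersection} if it is covered by open sets of the form
\[ X=V(f_1,\ldots,f_c)\subset Y=\Spec k[P], \]
where $Y$ is a normal affine toric variety, the subscheme $X$ has codimension $c$, and $\cM_X$ is induced by $P\to k[P]$.
\end{definition}

(Allowing torsion in $P^{gp}$ gives nothing new, since $\Spec k[P]$ is then a disjoint union of toric varieties.) We call such an open set a \emph{chart}, and on it we use the following notation. We put $n=\dim Y$, $d=\dim X=n-c$ and $f=(f_1,\ldots,f_c)$. The torus $T\subset Y$ has coordinates $x_1,\ldots,x_n$, and $l(y)$ is the codimension of the orbit of $y\in Y$. Then $X_i=\{y\in X: l(y)=i\}$. Let $A$ be the local ring of $Y$ at the generic point of $X$. The derivations $\partial_j=x_j\,\partial/\partial x_j$ preserve $k[P]$ and $A$. For $g_1,\ldots,g_n\in A$ we set $\Jac(g)=\det(\partial_jg_i)$, so that
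\[ dg_1\wedge\cdots\wedge dg_n=\Jac(g)\,\theta,\qquad \theta=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n}. \]
At the generic point of $X$ we can write $\theta=df_1\wedge\cdots\wedge df_c\wedge\tilde\omega$. The \emph{residue form} is the rational $d$-form $\omega=\tilde\omega|_X$. For $z_1,\ldots,z_d\in A$ it satisfies
\begin{equation}\label{eq-res}
 (dz_1\wedge\cdots\wedge dz_d)|_X=\Jac(f,z)|_X\cdot\omega .
\end{equation}

\subsection{Canonical singularities}

For a normal log variety $\bX$ put $K_\bX=K_X+D_X$. Here the coefficient of a prime divisor in $D_X$ is the order, at its generic point, of the ideal generated by the image of the non-units of $\cM_X$.

\begin{definition}
Suppose that $K_\bX$ is Cartier. Then $\bX$ has \emph{canonical singularities} if $K_{\bX'}-\pi^*K_\bX$ is effective for every proper birational morphism $\pi:\bX'\to\bX$ of normal log varieties. The divisors $K_X$ and $K_{X'}$ are computed from the same rational form.
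\end{definition}

From now on $\bX$ is a normal local complete intersection. In a chart, the orbits of codimension at least $2$ meet $X$ in codimension at least $2$. Away from these orbits $Y$ is non-singular, and $\theta$ has divisor $-D_Y$, where $D_Y$ is the reduced boundary and $D_Y|_X=D_X$. By the adjunction formula, $\omega$ has divisor $-D_X$. Hence $K_\bX$ is Cartier.

For a divisor $E$ over $X$, let $a(E)-1$ be the coefficient of $E$ in $K_{X'}-\pi^*K_\bX$. In any chart that meets $\pi(E)$, we have
\[ a(E)=1+\ord_E\omega . \]

\begin{lemma}\label{lem-can}
$\bX$ has canonical singularities if and only if $a(E)\geq0$ for all divisors $E$ over $X$, and $a(E)\geq1$ whenever $\pi(E)$ meets $X_0$.
\end{lemma}

\begin{proof}
The coefficient of $E$ in $K_{\bX'}-\pi^*K_\bX$ is $a(E)-1+\mu$, where $\mu\geq0$ is its coefficient in $D_{X'}$. If $\pi(E)$ misses $X_0$, then $\mu\geq1$, because non-units of $\cM_X$ pull back to non-units. So the inequalities are sufficient.

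Conversely, any $E$ appears on a non-singular $X'$ on which $\pi^{-1}(X\setmin X_0)$ has simple normal crossings. The functions invertible on $\pi^{-1}(X_0)$ form a log structure that makes $\pi$ a log morphism. For this structure $\mu=0$ if $\pi(E)$ meets $X_0$, and $\mu=1$ otherwise.
\end{proof}

The condition in the lemma can be checked on charts. So can the irreducibility of $J_m(\bX)$, since the log jet schemes of the charts form an open cover in which any two members meet. We therefore assume for the rest of the paper that $X\subset Y$ is a chart, and we put
\[ B=(X\setmin T)\cup\operatorname{Sing}X . \]

\section{Log jet schemes}

Let $R=k[[t]]$. An \emph{arc} is an $R$-valued point, and we regard closed points as constant arcs. For $m\geq1$ let $T_m=T(R/t^m)$. This is an irreducible algebraic group of dimension $mn$, and it acts on $Y(R/t^m)$. Let $T_m^1\simeq\bfA^{(m-1)n}$ be the subgroup of those $u$ with $u(0)=1$. Working modulo $t^m$ corresponds to jets of order $m-1$.

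\subsection{Equations for log jets}

\begin{lemma}\label{lem-eq}
$J_{m-1}(\bX)=\{(y,u)\in Y\times T_m^1 : f(u\cdot y)\equiv0 \bmod t^m\}$.
\end{lemma}

\begin{proof}
Give a scheme $S$ the log structure $\cM_S=\cO_S$. Then morphisms of schemes $S\to J_{m-1}(\bX)$ are the same as log morphisms $\bS\times\bj_{m-1}\to\bX$. The log structure of the source is $\cO_S\times(1+t\cO_S[t]/(t^m))$, mapping to the structure sheaf by multiplication. A log morphism from it to $\bY$ is a homomorphism from $P$ to the global sections of this sheaf, that is, a pair $(y,u)\in Y(S)\times T_m^1(S)$. The underlying morphism of schemes is $u\cdot y$. As $\cM_X$ is pulled back from $Y$, the log morphism factors through $\bX$ exactly when $u\cdot y$ factors through $X$.
\end{proof}

\subsection{Log jets in terms of arcs}

For an arc $\eta$ in $Y$, define the closed set
\[ Z_m(\eta)=\{u\in T_m : f(u\cdot\eta)\equiv0\bmod t^m,\quad u(0)\cdot\eta(0)\in B\}. \]
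It depends only on $\eta$ modulo $t^m$. We give the empty set dimension $-\infty$.

\begin{lemma}\label{lem-irr}
$J_{m-1}(\bX)$ is irreducible if and only if
\[ \dim Z_m(y)<md+l(y)\quad\text{for all } y\in Y(k). \]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-eq}, $J_{m-1}(\bX)$ is cut out by $mc$ equations in a variety of dimension $mn$. So all its components have dimension at least $md$. The map $(y,u)\mapsto u\cdot y$ identifies the part over $X\setmin B$ with the ordinary jet scheme of this non-singular variety, which is irreducible of dimension $md$. Hence $J_{m-1}(\bX)$ is irreducible if and only if the part over $B$ has dimension less than $md$.

There are finitely many orbits $Ty$. The map $u\mapsto(u(0)\cdot y,\,u/u(0))$ sends $Z_m(y)$ onto the part over $B\cap Ty$. Its fibres are cosets of the stabilizer of $y$ in $T$, which has dimension $l(y)$.
\end{proof}

\begin{lemma}\label{lem-scale}
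Let $\eta$ be an arc in $Y$ and $y=\eta(0)$. Then $\dim Z_m(\eta)\leq\dim Z_m(y)$, and every component of $Z_m(y)$ contains a constant jet.
\end{lemma}

\begin{proof}
Let $W$ be a component of $Z_m(\eta)$. The closure in $\bfA^1\times T_m$ of
\[ \{(s,u(st)) : s\neq0,\ u\in W\} \]
is irreducible of dimension $\dim W+1$, and it lies in the closed set $\{(s,u):u\in Z_m(\eta(st))\}$. Its fibre over $s=0$ contains $u(0)$ for each $u\in W$. This fibre is therefore a subset of $Z_m(y)$ of dimension $\dim W$.

Now let $W$ be a component of $Z_m(y)$. The set $\{u(st):s\in k,\ u\in W\}$ is irreducible, lies in $Z_m(y)$ and contains $W$. So it equals $W$, and we may take $s=0$.
\end{proof}

An arc $\eta$ in $X$ is \emph{fat} if $\eta^*:\cO_X(X)\to R$ is injective.

\begin{lemma}\label{lem-fat}
For every $y\in X(k)$ and $m\geq 1$ there is a fat arc $\eta\equiv y\bmod t^m$.
\end{lemma}

\begin{proof}
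Choose a closed point over $y$ on a resolution of $X$. Define an arc through it by sending local parameters to $d$ elements of $t^mR$ that are algebraically independent over $k$. Such elements exist because $k((t))$ has infinite transcendence degree. This arc lies in no subvariety of dimension less than $d$, so its image in $X$ is fat.
\end{proof}

\section{A lemma about Jacobian determinants}

Fix a fat arc $\eta$ in $X$ and an irreducible closed set $W\subset T_N$ that contains $1$. Consider the universal arc $u=(u_1,\ldots,u_n)$ of $T$, where $u_j=\sum_{r\geq0}u_{j,r}t^r$. It has coefficients in the ring
\[ \Lambda=k[u_{j,r}][u_{j,0}^{-1}]=\bigcup_m\cO(T_m). \]
The ideal of $W$ generates a prime $\fp_W\subset \Lambda$ with residue field
\[ K=k(W)(u_{j,r}:r\geq N). \]
For $g\in k[P]$, let $\hat g\in K[[t]]$ be the reduction of $g(u\cdot\eta)\in \Lambda[[t]]$, and put $v_W(g)=\ord_t\hat g$. Setting $u=1$ shows that
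\begin{equation}\label{eq-bound}
 0\leq v_W(g)\leq\ord_t g(\eta)\qquad\text{for } g\in k[P].
\end{equation}
The right side is finite unless $g$ vanishes on $X$. Hence $g\mapsto\hat g$ extends to a homomorphism $A\to K((t))$, and we extend $v_W$ accordingly.

\begin{lemma}\label{lem-jac}
Let $g_1,\ldots,g_n\in A$ be such that $\Jac(g)$ is a unit of $A$, and let $b_i\leq v_W(g_i)$ be integers. Then
\[ \codim(W,T_N)\geq b_1+\cdots+b_n-v_W(\Jac(g)). \]
\end{lemma}

\begin{proof}
A $k$-derivation $\delta$ of $K$ acts on $K((t))$ coefficientwise. It kills $k((t))$ and never lowers the order of a series. Put $\xi_j=\delta u_j/u_j\in K[[t]]$. The chain rule, which it suffices to check on monomials, gives
\[ \delta\hat g=\sum_j\widehat{\partial_jg}\;\xi_j\qquad\text{for } g\in A. \]
Hence the matrix $M=(t^{-b_i}\,\widehat{\partial_jg_i})$ sends the vector $\xi$ into $K[[t]]^n$.

The derivations $k(W)\to K$ form a $K$-vector space of dimension $\dim W$, and the values $\delta u_{j,r}$ for $r\geq N$ are arbitrary. So as $\delta$ varies, the vectors $\xi$ fill a $K$-subspace of $K[[t]]^n$ of codimension $\codim(W,T_N)$.

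On the other hand, row and column operations over $K[[t]]$ bring $M$ to diagonal form, with entries $t^{e_1},\ldots,t^{e_n}$ for some integers $e_i$. The space of all $\xi\in K[[t]]^n$ with $M\xi\in K[[t]]^n$ therefore has codimension
\[ \sum_i\max(0,-e_i)\geq-\ord_t\det M=\sum_ib_i-v_W(\Jac(g)). \qedhere \]
\end{proof}

\section{Proof of the main theorem}

We test the inequality of Lemma~\ref{lem-irr}, first when $\bX$ has canonical singularities and then when it does not.

\subsection{The case of canonical $\bX$}

\begin{lemma}\label{lem-upper}
Suppose that $\bX$ has canonical singularities. Let $\eta$ be a fat arc in $X$, and let $W$ be a component of $Z_m(\eta)$ that contains $1$. Then $\dim W\leq md$, and the inequality is strict if $\eta(0)\in T$.
\end{lemma}

\begin{proof}
Since $\eta$ lies in $X$ and $\eta(0)\in B$, we have $1\in Z_N(\eta)$ for all $N$. Starting from $W_m=W$, we construct irreducible closed sets $W_N\subset Z_N(\eta)$ containing $1$. The inverse image of $W_N$ in $T_{N+1}$ is $W_N\times\bfA^n$. Its intersection with $Z_{N+1}(\eta)$ is defined by $c$ equations, the coefficients of $t^N$ in $f(u\cdot\eta)$. Let $W_{N+1}$ be a component of this intersection through $1$. By the principal ideal theorem,
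\begin{equation}\label{eq-krull}
 \codim(W_N,T_N)\leq\codim(W,T_m)+(N-m)c .
\end{equation}

The primes $\fp_{W_N}$ increase with $N$, so for $g\in k[P]$ the sequence $v_{W_N}(g)$ is non-decreasing. If $g$ vanishes on $X$, then $v_{W_N}(g)\geq N$. Otherwise the sequence is eventually constant, by \eqref{eq-bound}. The limit therefore defines a valuation $v$ of $k(X)$, and each unit $g$ of $A$ satisfies
\begin{equation}\label{eq-limit}
 v_{W_N}(g)=v(g|_X)\qquad\text{for }N\gg0 .
\end{equation}
The valuation $v$ is non-negative on $\cO_X(X)$. Its centre on $X$ lies in $B$ by the definition of $Z_m(\eta)$, and it contains $\eta(0)$ by \eqref{eq-bound}.

Let $\pi:X'\to X$ be a resolution on which $\pi^{-1}(B)$ has simple normal crossings. As $\pi$ is proper, $v$ has a centre $C\subset\pi^{-1}(B)$ on $X'$, and $C$ contains a closed point $x'$ over $\eta(0)$. Choose local parameters $z_1,\ldots,z_d$ at $x'$ such that, near $x'$, we have $\pi^{-1}(B)\subset\{z_1\cdots z_d=0\}$ and $C\subset\{z_1=0\}$. Write
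\[ \omega=h\,\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_d}{z_d}. \]
Let $E$ be a prime divisor through $x'$. If $E$ is one of the divisors $z_i=0$, then $\ord_Eh=a(E)$. If not, then $\pi(E)$ meets $X_0$ and $\ord_Eh=a(E)-1$. By Lemma~\ref{lem-can}, $h$ is regular at $x'$, and it is divisible by $z_1$ when $\pi(x')\in X_0$. Thus $v(h)\geq0$, and $v(h)>0$ if $\eta(0)\in T$.

Lift $z_1,\ldots,z_d$ from $k(X)$ to units of $A$. By \eqref{eq-res} we have $\Jac(f,z)|_X=z_1\cdots z_d/h$, so $\Jac(f,z)$ is also a unit. Take $N$ so large that \eqref{eq-limit} holds for these $d+1$ units. Apply Lemma~\ref{lem-jac} to $W_N$ and the functions $(f,z)$, with the integers $N,\ldots,N,v(z_1),\ldots,v(z_d)$. We obtain
\[ \codim(W_N,T_N)\geq Nc+\sum_iv(z_i)-v(z_1\cdots z_d/h)=Nc+v(h). \]
With \eqref{eq-krull} this gives $\codim(W,T_m)\geq mc+v(h)$, that is, $\dim W\leq md-v(h)$.
\end{proof}

Now suppose that $\bX$ has canonical singularities. Let $y\in Y(k)$ and let $W$ be a component of $Z_m(y)$. By Lemma~\ref{lem-scale}, $W$ contains a constant $\tau\in T$. After replacing $y$ by $\tau y$ and $W$ by $\tau^{-1}W$, we have $1\in W$ and hence $y\in B$. Lemma~\ref{lem-fat} provides a fat arc $\eta$ through $y$ with $Z_m(\eta)=Z_m(y)$. By Lemma~\ref{lem-upper}, $\dim W\leq md$, with strict inequality if $l(y)=0$. In all cases $\dim W<md+l(y)$, so $J_{m-1}(\bX)$ is irreducible by Lemma~\ref{lem-irr}.

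\subsection{The case of non-canonical $\bX$}

Let $E$ be a divisor over $X$ and $q$ a positive integer. Put $\beta_j=\ord_Ex_j$ and
\[ \eta=(t^{q\beta_1},\ldots,t^{q\beta_n})\in T\big(k((t))\big). \]
Every monomial in $k[P]$ has non-negative order along $E$, so $\eta$ is an arc in $Y$. If $\pi(E)$ meets $T$, then $\eta=1$.

\begin{lemma}\label{lem-lower}
If $\pi(E)\subset B$, then $\dim Z_m(\eta)\geq md-q\,a(E)$ for all large $m$.
\end{lemma}

\begin{proof}
We take the arcs that have contact order $q$ with $E$ and push them slightly off $X$.

The matrix $(\partial_jf_i)$ has rank $c$ over $k(X)$. Let $H$ be a right inverse of it. Choose a non-singular affine open set $U\subset X'$ meeting $E$, with \'etale coordinates $z_1,\ldots,z_d$ such that $z_1$ defines $E\cap U$. After shrinking $U$ we may assume that the functions $x_j/z_1^{\beta_j}$ are units, that $z_1^eH$ is regular for some $e\geq0$, and that
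\[ \omega=(\text{unit})\cdot z_1^{a(E)-1}\,dz_1\wedge\cdots\wedge dz_d . \]
Let $s$ and $w=(w_1,\ldots,w_c)$ be the coordinates on $k^*$ and $\bfA^c$, and set
\[ V=\{z_1=st^q\}\subset U\times k^*\times\bfA^c\times\Spec R . \]
The $n$ functions $w_1,\ldots,w_c,s,z_2,\ldots,z_d$ are \'etale coordinates on $V$ over $R$. So the $R/t^m$-points of the $R$-scheme $V$ form a non-singular variety
\[ V_m\simeq(E\cap U)\times k^*\times\bfA^c\times\bfA^{(m-1)n}. \]
Its tangent spaces are $(R/t^m)^n$, and each of its points lifts to an $R$-point.

Fix $m>2qe$, and define regular functions on $V$ by
\[ \epsilon=t^mHw,\qquad u_j=(1+\epsilon_j)\,t^{-q\beta_j}x_j\quad(j=1,\ldots,n). \]
Here $t^{-q\beta_j}x_j$ is a unit, and $\epsilon_j$ is divisible by $t^{m-qe}$, where $2(m-qe)>m$. Thus $u$ defines a morphism $\varphi:V_m\to T_m$.

The image of $\varphi$ lies in $Z_m(\eta)$. Indeed, an $R$-point of $V$ projects to an arc $\gamma$ in $X$ with $\gamma(0)\in\pi(E)\subset B$, and $u\cdot\eta=(1+\epsilon)\cdot\gamma$. Expanding each monomial of $f_i$ to first order in $\epsilon$ gives
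\[ f_i(u\cdot\eta)\equiv f_i(\gamma)+\sum_j(\partial_jf_i)(\gamma)\,\epsilon_j=t^mw_i\equiv0\mod t^m . \]

It remains to bound the rank of $d\varphi$. Over $k((t))$, consider the map $u\cdot\eta=(1+\epsilon)\cdot\pi$ to $T$, defined near the locus $w=0$ in $V$. It restricts to $\pi$ on this locus, and at points of this locus it pulls $df_i$ back to $t^m\,dw_i$. The form $\theta=df_1\wedge\cdots\wedge df_c\wedge\tilde\omega$ is invariant under translation by $\eta$. So along $w=0$, with differentials taken over $R$,
\begin{align*}
 \frac{du_1}{u_1}\wedge\cdots\wedge\frac{du_n}{u_n}
 &=t^{mc}\,dw_1\wedge\cdots\wedge dw_c\wedge\omega\\
 &=(\text{unit})\cdot t^{mc+q\,a(E)}\,dw_1\wedge\cdots\wedge dw_c\wedge ds\wedge dz_2\wedge\cdots\wedge dz_d .
\end{align*}
At an $R$-point with $w=0$, the Jacobian matrix of $u$ is therefore an endomorphism of $R^n$ whose cokernel has length $mc+q\,a(E)$. Its reduction modulo $t^m$ is $d\varphi$, which thus has rank at least
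\[ mn-mc-q\,a(E)=md-q\,a(E) \]
over $k$. Since $V_m$ is non-singular, the image of $\varphi$ has at least this dimension.
\end{proof}

Suppose that $\bX$ does not have canonical singularities. By Lemma~\ref{lem-can} there is a divisor $E$ over $X$ such that either $a(E)\leq-1$, or $a(E)=0$ and $\pi(E)$ meets $T$. In both cases $\omega$ has a pole along $E$. As $\omega$ is a regular form on the non-singular variety $X\setmin B$, it follows that $\pi(E)\subset B$.

Take $q=n$ and $y=\eta(0)$. In the first case $l(y)\leq n\leq-n\,a(E)$. In the second case $\eta=1$, so $l(y)=0=-n\,a(E)$. For large $m$, Lemmas~\ref{lem-scale} and~\ref{lem-lower} now give
\[ \dim Z_m(y)\geq\dim Z_m(\eta)\geq md-n\,a(E)\geq md+l(y). \]
By Lemma~\ref{lem-irr}, $J_{m-1}(\bX)$ is reducible for all large $m$. This completes the proof of Theorem~\ref{thm-main}. \qed

\begin{thebibliography}{99}

\bibitem{dFD1} T.~de~Fernex and R.~Docampo, \emph{Jacobian discrepancies and rational singularities}, J. Eur. Math. Soc. \textbf{16} (2014), 165--199.

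\bibitem{dFD2} T.~de~Fernex and R.~Docampo, \emph{Differentials on the arc space}, Duke Math. J. \textbf{169} (2020), 353--396.

\bibitem{DL} J.~Denef and F.~Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. \textbf{135} (1999), 201--232.

\bibitem{Dutter} S.~Dutter, \emph{Logarithmic jet spaces and intersection multiplicities}, arXiv:1003.0125.

\bibitem{ELM} L.~Ein, R.~Lazarsfeld and M.~\Mustata, \emph{Contact loci in arc spaces}, Compos. Math. \textbf{140} (2004), 1229--1244.

\bibitem{EM} L.~Ein and M.~\Mustata, \emph{Inversion of adjunction for local complete intersection varieties}, Amer. J. Math. \textbf{126} (2004), 1355--1365.

\bibitem{EMY} L.~Ein, M.~\Mustata\ and T.~Yasuda, \emph{Jet schemes, log discrepancies and inversion of adjunction}, Invent. Math. \textbf{153} (2003), 519--535.

\bibitem{Fleming} B.~Fleming, \emph{Irreducibility for log arc schemes}, arXiv:1401.5393.

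\bibitem{Herr} L.~Herr, \emph{The log tangent space of the log jet space}, Michigan Math. J., doi:10.1307/mmj/20226328; arXiv:2210.08505.

\bibitem{Hironaka} H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II}, Ann. of Math. \textbf{79} (1964), 109--326.

\bibitem{Ishii} S.~Ishii, \emph{The arc space of a toric variety}, J. Algebra \textbf{278} (2004), 666--683.

\bibitem{JowMiller} S.-Y.~Jow and E.~Miller, \emph{Multiplier ideals of sums via cellular resolutions}, Math. Res. Lett. \textbf{15} (2008), 359--373.

\bibitem{KS} K.~Karu and A.~Staal, \emph{Singularities of log varieties via jet schemes}, arXiv:1201.6646.

\bibitem{Kato} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 191--224.

\bibitem{Kawakita} M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007), 129--133.

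\bibitem{Mustata1} M.~\Mustata, \emph{Jet schemes of locally complete intersection canonical singularities}, with an appendix by D.~Eisenbud and E.~Frenkel, Invent. Math. \textbf{145} (2001), 397--424.

\bibitem{Mustata2} M.~\Mustata, \emph{Singularities of pairs via jet schemes}, J. Amer. Math. Soc. \textbf{15} (2002), 599--615.

\bibitem{NS} Y.~Nakamura and K.~Shibata, \emph{Inversion of adjunction for quotient singularities}, arXiv:2011.07300.

\bibitem{Zhang} B.~Zhang, \emph{Categorical motivic integration}, arXiv:2612.26371.

\end{thebibliography}

\end{document}
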